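\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathrm{pr}}

\title{Reflection rank and rigidity of toric reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric reflection group $W(k,n,m)$, where $n<m$, is the quotient of the group of the $(n,m)$-torus knot by the $k$-th power of a meridian. Gobet proved that $(k,n,m)$ is an invariant of reflection isomorphism. We strengthen this classification in two ways. We first determine when one toric reflection group is a reflection quotient of another. We then consider generating tuples of reflections on which no relation is imposed. We show that they have at least $n$ entries, as conjectured by Gobet. We also show that those with $n$ entries are all Nielsen equivalent to the standard one, except for three infinite families and three further groups, for each of which this fails. The main tool is a shortest equivariant tree in the hyperbolic plane.
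\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the standard generators of the $3$-strand braid group are given order $k$, one obtains $\mathfrak S_3$ for $k=2$, the complex reflection groups $G_4,G_8,G_{16}$ for $k=3,4,5$, and an infinite group for $k\geq 6$~\cite{Cox}. This braid group is the group of the trefoil knot, and the construction makes sense for every torus knot. Gobet~\cite{Gobet} identified the resulting quotients with certain $J$-groups of Achar and Aubert~\cite{AA} and classified them. The present paper asks how much of their presentation is forced on an arbitrary generating set of reflections.

\medskip

Throughout, a triple $(k,n,m)$ satisfies $k\geq2$, $2\leq n<m$ and $\gcd(n,m)=1$. The associated \emph{toric reflection group} is
\begin{equation}\label{pres}
W(k,n,m)=\langle\, x_1,\dots,x_n \mid x_i^k=1,\ x_1x_2\cdots x_m=x_ix_{i+1}\cdots x_{i+m-1}\text{ for all }i\,\rangle,
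\end{equation}
with indices modulo $n$. Without the relations $x_i^k=1$ this presents the torus knot group $G(n,m)$, and the $x_i$ are meridians. A \emph{reflection} is a non-trivial conjugate of a power of some $x_i$.

The classification theorem~\cite[Theorem 1.2]{Gobet} states that two toric reflection groups related by an isomorphism preserving reflections have the same parameters. It was extended to $J$-reflection groups by Haladjian~\cite[Theorem 3.11]{Hal1}, and to finitely generated generalized $J$-groups by Garnier and Haladjian~\cite{GH}. These results compare generating tuples of reflections for which a complete set of relations is prescribed. We weaken this hypothesis, and then remove it.

We first allow additional relations. A \emph{reflection epimorphism} is a surjective homomorphism which sends $x_1$ to a reflection.

\begin{theorem}[Quotients among toric reflection groups]\label{thm_epi}
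There is a reflection epimorphism $W(k',n',m')\to W(k,n,m)$ if and only if $k\mid k'$ and, possibly after exchanging $n'$ and $m'$, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $n\mid n'$ and $m\mid m'$;
\item $n=2$, $k\mid n'$ and $m\mid m'$;
\item $(n,m)=(2,3)$, $2\mid n'$ and $k\mid m'$.
\end{enumerate}
If $W(k,n,m)$ is infinite, then every epimorphism $W(k',n',m')\to W(k,n,m)$ is a reflection epimorphism.
\end{theorem}

In case (c) the integer $k$ is odd, so $k\geq3$. Hence in all cases the original parameters satisfy $k\leq k'$, $n\leq n'$ and $m\leq m'$. Applying this to an isomorphism and its inverse gives back Gobet's theorem. For $k=k'=2$, epimorphisms between such quotients of general link groups are studied by Boileau, Kitano and Nozaki~\cite{BKN}.

We next impose no relation at all. The \emph{reflection rank} is the least number of reflections generating the group. The following was conjectured in~\cite[Remark 4.8]{Gobet}.

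\begin{theorem}[Reflection rank]\label{thm_rank}
The reflection rank of $W(k,n,m)$ is $n$.
\end{theorem}

A \emph{torsion quotient} of a link group is obtained by adding a relation $\mu_j^{k_j}=1$, with $k_j\geq2$, for a meridian $\mu_j$ of each component. Its reflections are the non-trivial conjugates of powers of the $\mu_j$. The next statement strengthens the theorem of Rost and Zieschang~\cite{RZ} on the meridional rank of torus links. By~\cite{Hal2} it applies to all $J$-reflection groups.

\begin{cor}[Seifert links]\label{cor_seifert}
If the exterior of a link in $S^3$ is Seifert fibered, then the reflection rank of every torsion quotient of its group is equal to its bridge number.
\end{cor}

It is then natural to ask whether $(x_1,\dots,x_n)$ is essentially the only generating tuple of $n$ reflections. Two tuples of elements of finite order are \emph{Nielsen equivalent} if they are related by a sequence of the following moves: permute the entries; replace $y_i$ by another generator of $\langle y_i\rangle$; replace $y_i$ by $y_jy_iy_j^{-1}$ with $j\neq i$. We call a tuple \emph{standard} if it is Nielsen equivalent to $(x_1,\dots,x_n)$.

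\begin{theorem}[Rigidity of the toric presentation]\label{thm_rigid}
Every generating $n$-tuple of reflections of $W(k,n,m)$ is standard if and only if $(k,n,m)$ is none of
\begin{equation}\label{list}
\begin{gathered}
(k,2,3)\text{ with }k\geq5\text{ odd},\qquad (2,2,m)\text{ with }m\geq5\text{ odd},\\
(2,n,n+2)\text{ with }n\geq3\text{ odd},\qquad (3,2,5),\qquad(2,3,7),\qquad(2,4,5).
\end{gathered}
\end{equation}
For the infinite groups of this list other than $W(2,4,5)$, such tuples form exactly two Nielsen classes.
\end{theorem}

Thus, outside this list, any generating set of reflections of minimal size yields Presentation~\eqref{pres} after Nielsen moves. For $W(2,4,5)$ we prove that there is more than one class, but we do not determine their number.

The proofs take place in the triangle group $W/Z(W)$, where $W=W(k,n,m)$. Theorem~\ref{thm_epi} is deduced from Knapp's classification of Fuchsian groups generated by two rotations~\cite{Knapp}. That work also essentially contains the hyperbolic case of Theorem~\ref{thm_rigid} for $n=2$, and the case $(k,n)=(2,3)$ is close to the classification of generating pairs in~\cite{FR}. For arbitrary $n$, we show that a minimal generating tuple comes from a branched covering which fails to be an orbifold covering at a single point. The idea of such \emph{almost orbifold covers} is taken from Dutra~\cite{Dutra}, who treats generating pairs of triangle groups, and from Dutra and Weidmann~\cite{DW}, who treat Fuchsian groups other than triangle groups. They use ordinary Nielsen moves, which do not preserve reflections, so we give a direct proof of the version we need. It combines length minimization, as for the carrier graphs of White~\cite{White}, with Hopf's secant argument~\cite{Hopf}.

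\medskip

Section~\ref{sec_triangle} collects the facts on triangle groups that we use, and Section~\ref{sec_epi} proves Theorem~\ref{thm_epi}. The branched coverings are constructed in Section~\ref{sec_cover}. They are enumerated in Section~\ref{sec_class}, where the remaining statements are proved.

\section{Toric reflection groups and triangle groups}\label{sec_triangle}

In this section we translate our questions into questions on rotations, and state two classical results.

\subsection{The quotient by the center}

Let $W=W(k,n,m)$ and $c=(x_1\cdots x_n)^m=(x_1\cdots x_m)^n$. The $x_i$ are conjugate, so $W^{\mathrm{ab}}\cong\Z/k\Z$ is generated by the class of $x_1$. Set
\[
G=\langle s,t,u\mid s^k=t^n=u^m=1,\ stu=tus=ust\rangle,\qquad \Gamma=G/\langle stu\rangle .
\]

\begin{theorem}[{\cite[Theorems 2.12 and 3.3]{Gobet}}]\label{gobet}
The assignment $x_i\mapsto t^{i-1}st^{1-i}$ embeds $W$ in $G$ and sends $c$ to $(stu)^{nm}$. The induced map $W\to\Gamma$ is surjective, with kernel $Z(W)=\langle c\rangle$.
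\end{theorem}

We write $\bar w$ for the image of $w\in W$ in $\Gamma$. For all $j\geq1$ we have
\begin{equation}\label{prod}
\bar x_1\cdots\bar x_j=(st)^jt^{-j}=u^{-j}t^{-j}.
\end{equation}
Put $\chi=1-\frac1k-\frac1n-\frac1m$. Let $X$ be the sphere, the Euclidean plane or the hyperbolic plane according as $\chi$ is negative, zero or positive. The group $\Gamma$, which is never cyclic, acts on $X$ with $s,t,u$ rotating about the vertices of a triangle with angles $\pi/k,\pi/n,\pi/m$. The points in the orbits of these vertices are the \emph{$s$-points}, \emph{$t$-points} and \emph{$u$-points}. Their images $O_s,O_t,O_u$ are the cone points of the orbifold $\mathcal O=X/\Gamma$.

We have $\chi=0$ only for $(6,2,3)$. The triples with $\chi<0$ are
\[
(2,2,m),\quad(3,2,3),\quad(4,2,3),\quad(5,2,3),\quad(3,2,5),\quad(2,3,4),\quad(2,3,5).
\]
They give the finite groups $W$, which are complex reflection groups of rank two. The corresponding groups $\Gamma$ are the dihedral group of order $2m$, $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, $\mathfrak A_5$, $\mathfrak S_4$ and $\mathfrak A_5$~\cite[Table 2]{Gobet}.

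Every reflection $y$ determines an $s$-point, which we call its \emph{pole}. If $W$ is infinite, it is the fixed point of $\bar y$. If $W$ is finite, it is the reflecting line of $y$, seen as a point of $X\cong\mathbb{CP}^1$. The reflections with a given pole, together with $1$, form a cyclic group of order $k$ which maps isomorphically onto the stabilizer of the pole in $\Gamma$.

\begin{lemma}\label{gen}
A subgroup $U$ of $W$ which surjects onto $\Gamma$ and contains a reflection of order $k$ is equal to $W$. Hence the reflection rank of $W$ is the least number of rotations about $s$-points which generate $\Gamma$.
\end{lemma}

\begin{proof}
From $W=UZ(W)$ we get $[W,W]\subseteq U$, and a reflection of order $k$ generates $W^{\mathrm{ab}}$. So $U=W$. In particular, if some rotations about $s$-points generate $\Gamma$, then reflections of order $k$ with these poles generate $W$. Conversely, generating reflections of $W$ map to generating rotations of $\Gamma$.
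\end{proof}

For $n=2$ the next lemma is contained in~\cite[Section 3]{Goldman}.

\begin{lemma}\label{torsion}
If $W$ is infinite, then its non-trivial elements of finite order are reflections.
\end{lemma}

\begin{proof}
As $X$ is contractible and stabilizers are finite, $H^2(\Gamma;\mathbb Q)=H^2(X/\Gamma;\mathbb Q)\neq0$. So there is a non-split central extension of $\Gamma$ by $\mathbb Q$. In it, $s,t,u$ have lifts of orders $k,n,m$, and the product of these lifts is a non-zero element of $\mathbb Q$. Thus $stu\in G$ has infinite order, and so does $c$.

An element of finite order of $W$ is conjugate into the preimage of $\langle s\rangle$, $\langle t\rangle$ or $\langle u\rangle$. By~\eqref{prod} these preimages are $\langle x_1\rangle\times\langle c\rangle$, $\langle x_1\cdots x_m\rangle$ and $\langle x_1\cdots x_n\rangle$, and the last two are infinite cyclic.
\end{proof}

\subsection{Free products and hyperbolic triangles}

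Conjugate generating tuples are Nielsen equivalent. If $W$ is infinite, then a reflection is determined by its image in $\Gamma$, so Nielsen equivalence of tuples of reflections can be tested in $\Gamma$.

By a theorem of Fouxe-Rabinovitch (see~\cite{Gilbert}), the automorphism group of a free product of finitely many finite cyclic groups is generated by permutations of isomorphic factors, automorphisms of a factor, and conjugations of one factor by an element of another. With Kurosh's theorem this gives the following.

\begin{lemma}\label{FRlemma}
Let $y_1,\dots,y_r$ be non-trivial elements of finite order of $\Gamma$. Let $F=\langle y_1\rangle*\dots*\langle y_r\rangle$, and let $\varphi:F\to\Gamma$ be the natural map. The tuples Nielsen equivalent to $(y_i)$ are the tuples $(\varphi(z_i))$, where $F=\langle z_1\rangle*\dots*\langle z_r\rangle$ and the $z_i$ are non-trivial of finite order.
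\end{lemma}

\begin{theorem}[Knapp~\cite{Knapp}; see also~\cite{KS,Felikson}]\label{knapp}
Assume that the reflections in the sides of a compact hyperbolic triangle $\Delta$ generate a discrete group, and let $H$ be its orientation-preserving subgroup. Write the angles of $\Delta$ as $\pi$ times fractions in lowest terms. Then one of the following holds.
\begin{enumerate}
\item The fractions are $(\frac1a,\frac1b,\frac1{b'})$, and $H$ is the $(a,b,b')$ triangle group defined by $\Delta$.
\item They are $(\frac1a,\frac1a,\frac2b)$, and $H$ is the $(2,a,b)$ triangle group defined by one half of $\Delta$.
\item The group $H$ is a $(2,3,a)$ triangle group with $a\geq7$, and the fractions are $(\frac12,\frac1a,\frac2a)$, $(\frac13,\frac1a,\frac3a)$, $(\frac1a,\frac1a,\frac4a)$, $(\frac2a,\frac2a,\frac2a)$ or, if $a=7$, $(\frac13,\frac17,\frac27)$.
\end{enumerate}
\end{theorem}

Three rotations with product $1$ and no common fixed point are the products of pairs of reflections in the sides of the triangle spanned by their centers. Their orders are the denominators of the three fractions.

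\section{Epimorphisms between toric reflection groups}\label{sec_epi}

We prove Theorem~\ref{thm_epi} by reducing it to a question on generating pairs of $\Gamma$.

\begin{lemma}\label{lift}
There is a reflection epimorphism $W(k',n',m')\to W$ if and only if $k\mid k'$ and $\Gamma$ is generated by two elements $v,w$ such that $v^{n'}=w^{m'}=1$ and $vw$ is a rotation of order $k$ about an $s$-point.
\end{lemma}

\begin{proof}
We use primes for the objects attached to $(k',n',m')$. Given a reflection epimorphism, abelianization shows that $k\mid k'$ and that the image of $x_1'$ has order $k$. The center maps into the center, so we get an epimorphism $\Gamma'\to\Gamma$. Take for $v,w$ the images of $t',u'$.

Conversely, $t'\mapsto v$, $u'\mapsto w$ defines an epimorphism $\Gamma'\to\Gamma$. Compose it with $G(n',m')\to\Gamma'$, write $G(n',m')=\langle a,b\mid a^{n'}=b^{m'}\rangle$, and lift the images of $a$ and $b$ to $W$. The lifts satisfy the relation up to a power of $c$. Since $n'$ and $m'$ are coprime, we can multiply them by powers of $c$ so that it holds exactly.

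We obtain a homomorphism $G(n',m')\to W$ sending $x_1'$ to $yz$, with $y$ a reflection of order $k$ and $z$ central. Multiply it by the homomorphism to $Z(W)$ which sends every $x_i'$ to $z^{-1}$. The result sends $x_1'$ to $y$, so it factors through $W(k',n',m')$. It is surjective by Lemma~\ref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_epi}]
The criterion of Lemma~\ref{lift} is symmetric in $n'$ and $m'$. In case (a), take $(v,w)=(t,u)$. In case (b), take $(v,w)=(\bar x_2,u^2)$, so that $vw=s^{-1}$ by~\eqref{prod}. In case (c), take $(v,w)=(\bar x_1^2\bar x_2,\bar x_2^{-1})$. Here $v$ is conjugate to the involution $\bar x_1\bar x_2\bar x_1=t$, and $vw=s^2$ has order $k$ because $k$ is odd. Each of these pairs generates $\Gamma$.

Conversely, let $v,w$ be as in Lemma~\ref{lift}, and let $E$ be the set of their two orders. These orders are coprime, and greater than $1$ since $\Gamma$ is not cyclic.

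If $\chi>0$, we apply Theorem~\ref{knapp} to the centers of $v$, $w$ and $vw$. In case (1) we get $E=\{n,m\}$, which gives (a). In the other cases two denominators are equal to $a$. They cannot both be orders of $v$ and $w$, so $k=a$. Case (2) then gives $n=2$ and $E=\{k,m\}$, hence (b). Case (3) gives $(n,m)=(2,3)$ and $E=\{2,k\}$ or $\{k,3\}$, hence (c) or (b).

If $\chi\leq0$, we inspect the orders of the elements of $\Gamma$.
\begin{itemize}
\item For $(2,2,m)$ we must have $E=\{2,m\}$.
\item For $(3,2,3)$, $(4,2,3)$ and $(6,2,3)$, one order is $3$ and the other is even.
\item For $(2,3,4)$ and $(2,3,5)$ we have $2\notin E$, since $\Gamma$ is not dihedral. So $E=\{n,m\}$.
\end{itemize}
In these cases (a) holds. For $(5,2,3)$, the possibilities $\{2,3\}$, $\{5,3\}$, $\{2,5\}$ give (a), (b), (c). For $(3,2,5)$, the set $\{2,3\}$ would make $\Gamma$ a quotient of $\mathfrak A_4$, while $\{2,5\}$ and $\{3,5\}$ give (a) and (b).

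Finally, an epimorphism cannot kill $x_1'$, whose conjugates generate. The last assertion therefore follows from Lemma~\ref{torsion}.
\end{proof}

\section{Generating tuples and branched coverings}\label{sec_cover}

In this section $\chi>0$ and $r\geq2$ is the reflection rank of $W$. We fix rotations $y_1,\dots,y_r$ about $s$-points which generate $\Gamma$, of orders $k_1,\dots,k_r$. Let $\varphi:F\to\Gamma$ be as in Lemma~\ref{FRlemma}. Our goal is the following statement.

\begin{prop}\label{cover}
There are a sphere $\Sigma$, a branched covering $\Sigma\to\mathcal O$ of finite degree $d$, and distinct points $q_0,\dots,q_r\in\Sigma$ with the following properties.
\begin{enumerate}
\item For $i\geq1$, the point $q_i$ lies over $O_s$, with local degree $k/k_i$.
\item The point $q_0$ lies over a cone point, of order $p$ say. Its local degree $e$ does not divide $p$. In particular $e\geq2$.
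\item At every other point, the local degree is the order of the image, regular points having order $1$.
\item If each $q_i$, $i\geq1$, is given order $k_i$, then $F$ is the orbifold fundamental group of $\Sigma\setminus\{q_0\}$, and the covering induces $\varphi$.
\end{enumerate}
\end{prop}

By (4) and Lemma~\ref{FRlemma}, the covering and the point $q_0$ determine the Nielsen class of $(y_i)$.

\subsection{Shortest equivariant trees}

\begin{definition}
A \emph{frame} is a pair $(Y,f)$ of the following kind. The space $Y$ is a simplicial tree on which $F$ acts without inversions, with trivial edge stabilizers, finite vertex stabilizers and finite quotient $T=Y/F$. The map $f:Y\to X$ is $\varphi$-equivariant, and is geodesic or constant on each edge. The \emph{length} of the frame is the sum, over the orbits of edges, of the lengths of their images. A frame is \emph{taut} if it has minimal length and $f$ is constant on no edge.
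\end{definition}

Let $\pr:Y\to T$ be the projection. A point of $Y$, or its projection, is \emph{marked} if its stabilizer is non-trivial, and \emph{free} otherwise. Since $F$ is generated by elements of finite order, $T$ is a tree. By Bass--Serre theory, $F$ is the free product of the vertex stabilizers of any lift of $T$ to $Y$. So $T$ has exactly $r$ marked vertices, and $f$ maps marked vertices to $s$-points.

\begin{lemma}\label{balance}
Taut frames exist. At a free vertex $x$ of a taut frame, the unit vectors at $f(x)$ along the images of the edges at $x$ have sum zero.
\end{lemma}

\begin{proof}
A Bass--Serre tree of $F$ provides a frame. Deleting free leaves of $T$ and erasing free vertices of valency two do not increase the length. So there is a minimizing sequence with a fixed tree $T$. As $\varphi$ is onto, we can choose the lifts of $T$ so that their images stay in a bounded set. On a subsequence, the images of the marked vertices are constant and those of the free vertices converge. Take one term of this subsequence and move its free vertices equivariantly to the limit positions. This gives a frame of minimal length.

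An edge on which $f$ is constant cannot join two marked vertices. Otherwise, point stabilizers in $\Gamma$ being cyclic, $r-1$ rotations about $s$-points would generate $\Gamma$. Hence we can contract the orbits of such edges one at a time, and we reach a taut frame.

The edges at a free vertex $x$ lie in distinct orbits, and their other ends are not in $Fx$. The sum in the statement is thus the opposite of the gradient of the length with respect to $f(x)$, and it vanishes by minimality.
\end{proof}

We fix a taut frame, and metrize $Y$ and $T$ so that $f$ is isometric on edges. By Lemma~\ref{balance} the leaves of $T$ are marked. Equivariant subdivision preserves tautness, so any given point may be taken to be a vertex.

\begin{lemma}\label{exchange}
Let $x,y$ be vertices of $Y$. Let $\sigma$ be an edge of $[x,y]$ whose orbit contains no other edge of $[x,y]$. For every $h\in F$, delete $h\sigma$ and add an edge from $hx$ to $hy$. The result is a frame. Hence $\mathrm{dist}(f(x),f(y))$ is at least the length of $\sigma$, and in case of equality the new frame is taut.
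\end{lemma}

\begin{proof}
Add the new edges to $Y$, and attach a disc along each of them and the corresponding path $h[x,y]$. This complex collapses onto $Y$ through the new edges. Each edge $h\sigma$ occurs exactly once in the boundaries of the discs, so the complex also collapses onto the new graph. This graph is therefore a tree. The vertex stabilizers are unchanged, and we extend $f$ geodesically.
\end{proof}

Two distinct edges at a vertex $v$ have distinct directions at $f(v)$. Indeed, if they are in the same orbit, then their images differ by a non-trivial rotation about $f(v)$. If they are not, apply Lemma~\ref{exchange} to points on them at the same small distance from $v$.

The edges at $v$ are thus cyclically ordered, and consecutive edges bound a sector of angle at most $\pi$. This bound follows from Lemma~\ref{balance} if $v$ is free, and from rotational symmetry if $v$ is marked. The cyclic orders descend to $T$ and make it a plane tree.

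\subsection{The boundary line}

Let $\beta:\mathbb R\to Y$ be a unit speed line which passes, at each vertex, from an edge to the adjacent one, with the sector between them on its left. Each oriented edge of $Y$ lies on exactly one such line. The path $\pr\circ\beta$ is the walk around the plane tree $T$. Its period $\ell$ is twice the length of $T$. In one period it crosses each edge once in each direction and visits each leaf once, and it backtracks only at leaves.

Hence these lines are the translates of $\beta$, and the stabilizer of $\beta$ is generated by an element $g\in F$ with $\beta(\tau+\ell)=g\beta(\tau)$. The polygonal path $\gamma=f\circ\beta$ turns left at each vertex, through an angle in $[0,\pi)$.

\begin{lemma}\label{noloop}
If $0<\tau'-\tau\leq\ell$, then $\gamma(\tau)\neq\gamma(\tau')$.
\end{lemma}

\begin{proof}
Take $x=\beta(\tau)$ and $y=\beta(\tau')$ to be vertices, and assume that $f(x)=f(y)$. If $\pr(x)\neq\pr(y)$, then an edge of $T$ separating these points is covered by $[x,y]$ an odd number of times and at most twice, hence once. This contradicts Lemma~\ref{exchange}. So $y=wx$ for some $w\in F$, and $\varphi(w)$ fixes $f(x)$.

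We claim that $\varphi(w)=1$ if $x$ is free. Subdivide at $y'=\beta(\tau'-\varepsilon)$, with $\varepsilon>0$ small. By the same parity argument, $[x,y']$ contains exactly one edge $\sigma$ in the orbit of $[y,y']$. Its length is $\varepsilon=\mathrm{dist}(f(x),f(y'))$, so Lemma~\ref{exchange} gives a new taut frame. At $x$, the only change is that $w^{-1}[y,y']$ is replaced by an edge from $x$ to $y'$. Let $\nu$ be the unit vector at $f(x)$ pointing to $f(y')$. Lemma~\ref{balance}, applied to both frames, gives $\varphi(w)^{-1}\nu=\nu$. This proves the claim.

The closed walk $\pr\circ\beta|_{[\tau,\tau']}$ in the tree $T$ backtracks at some interior time. So there is a vertex $v$ in the interior of $[x,y]$ such that $\pr(v)$ is a leaf. As $\tau'-\tau\leq\ell$, it is the only point of $Fv$ on $[x,y]$. The stabilizer of $v$ acts simply transitively on the edges at $v$. Hence the two consecutive edges of $[x,y]$ at $v$ differ by a generator $z$ of this stabilizer.

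Let $Y_0$ be the component of $Y\setminus Fv$ containing $x$, and let $A$ be its stabilizer. Since $Y_0/A=T\setminus\{\pr(v)\}$, the group $A$ is generated by $r-1$ vertex stabilizers. If $x$ is marked, its stabilizer can be taken to be one of them. There is a lift of $T$ in $Y_0\cup\{v\}$, so $F=\langle A,z\rangle$. Now $y$ lies in both $zY_0$ and $wY_0$. Hence $z\in wA$, and $F=\langle A,w\rangle$.

If $x$ is free, then $\Gamma=\varphi(A)$. If $x$ is marked, then $\Gamma$ is generated by the stabilizer of $f(x)$ and the images of $r-2$ other vertex stabilizers. In both cases $r-1$ rotations about $s$-points generate $\Gamma$, contrary to Lemma~\ref{gen}.
\end{proof}

Taking $\tau'=\tau+\ell$, we see that $\varphi(g)$ fixes no point of $\gamma$. As $\Gamma$ is cocompact, $\varphi(g)$ is either a translation or a non-trivial rotation about a point $o$ not on $\gamma$. In the first case, let $\xi$ be a unit vector field along the perpendiculars to the axis. In the second, let $\xi$ be the unit vector field on $X\setminus\{o\}$ pointing away from $o$. The flow lines of $\xi$ are geodesic. The isometry $\varphi(g)$ preserves $\xi$, but it preserves no flow line.

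\begin{lemma}\label{transverse}
The path $\gamma$ crosses the flow lines of $\xi$ transversally, and always in the same direction. If $\varphi(g)$ is a rotation, then $o$ lies to the left of every edge of $\gamma$.
\end{lemma}

\begin{proof}
For $0<h\leq\ell$, let $\theta_h(\tau)$ be the angle at $\gamma(\tau)$ from $\xi$ to the direction of $\gamma(\tau+h)$. By Lemma~\ref{noloop} this defines a homotopy of continuous maps $\mathbb R/\ell\Z\to\mathbb R/2\pi\Z$. The map $\theta_\ell$ omits the value $0$, because $\gamma(\tau+\ell)=\varphi(g)\gamma(\tau)$ is on another flow line. So every $\theta_h$ has degree zero.

Let $\alpha(\tau)\in\mathbb R$ be the angle from $\xi$ to $\gamma'(\tau)$, chosen to be continuous along edges and to jump by the turning angle at vertices. For small $h$, the map $\theta_h$ is obtained from $\alpha$ by replacing each jump with a continuous turn through the same angle. Hence $\alpha$ is $\ell$-periodic.

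As flow lines are geodesic, on each edge $\alpha$ either avoids $\pi\Z$ or is constant. Its jumps are non-negative. So $\lfloor\alpha/\pi\rfloor$ and $\lceil\alpha/\pi\rceil$ are non-decreasing and periodic, hence constant. If they were equal, then $\gamma$ would lie in a flow line, which $\varphi(g)$ would preserve. Thus $\alpha$ stays in one component of $\mathbb R\setminus\pi\Z$. This is the first assertion.

In the case of a rotation, the distance from $o$ to $\gamma(\tau)$ is periodic. By strict convexity, its maximum is attained at a vertex with non-zero turning angle. There $\alpha$ increases while $\cos\alpha$ passes from a non-negative to a non-positive value. So $\alpha\in(0,\pi)$ modulo $2\pi$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Assume first that $\varphi(g)$ is a translation. By Lemma~\ref{transverse}, $\gamma$ is a properly embedded line at bounded distance from the axis. For each $h\in F/\langle g\rangle$, glue to $Y$ along $h\beta$ a copy of the closed region to the left of $\varphi(h)\gamma$. Each side of an edge and each sector at a vertex is filled exactly once. We get a connected surface with an action of $F$ and an equivariant local isometry to $X$.

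This surface is complete. Indeed, $F$ acts cocompactly on the closed $1$-neighborhood of $Y$, and the unit ball about any other point lies in one of the regions. The local isometry is therefore an isometry. The region to the left of $\gamma$ then contains a half-plane disjoint from the $\Gamma$-invariant set $f(Y)$. This contradicts the cocompactness of $\Gamma$.

So $\varphi(g)$ is a rotation. Along each $h\beta$ we now glue the fan of triangles joining the edges of $\varphi(h)\gamma$ to $\varphi(h)o$, consecutive triangles being glued along their common side. By Lemma~\ref{transverse}, each side of an edge and each sector at a vertex is again filled exactly once. We obtain a space $\widetilde\Sigma$ with an equivariant map to $X$, which is a local isometry away from the apexes of the fans.

The quotient $\Sigma=\widetilde\Sigma/F$ consists of the plane tree $T$ and a disc attached along the walk around it. So it is a sphere, and $\Sigma\to\mathcal O$ is a branched covering. Let $q_1,\dots,q_r$ be the marked vertices of $T$, and let $q_0$ be the image of the apexes. Comparing stabilizers gives (1) and (3). The complement of the apexes in $\widetilde\Sigma$ deformation retracts onto $Y$, so it is simply connected. This gives (4).

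The point $o$ is fixed by $\varphi(g)\neq1$, so $q_0$ lies over a cone point. If $e$ divided $p$, then giving $q_0$ the order $p/e$ would make $\Sigma\to\mathcal O$ an orbifold covering. The group $\varphi(F)$ would then lie in a subgroup of index $d\geq r\geq2$, which is impossible.
\end{proof}

\section{Classification of minimal generating tuples}\label{sec_class}

We now prove Theorems~\ref{thm_rank} and~\ref{thm_rigid}. We first show that non-standard tuples can only occur for the triples in~\eqref{list}, and then construct one for each of these triples.

\subsection{Enumeration of the coverings}

\begin{prop}\label{enum}
Assume that $\chi>0$. Then the reflection rank of $W$ is $n$. If $W$ has a non-standard generating $n$-tuple of reflections, then $(k,n,m)$ is in~\eqref{list}. Unless $(k,n,m)=(2,4,5)$, there is at most one non-standard class.
\end{prop}

\begin{proof}
We keep the notation of Proposition~\ref{cover}. The Riemann--Hurwitz formula reads
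\[
\sum_{i=1}^r\Big(1-\frac1{k_i}\Big)=1+\frac ep+d\chi .
\]
Put $\kappa=n(1-\frac1k)-1$ and $N=nm\chi=m\kappa-n>0$. Since $r\leq n$ and $k_i\leq k$, we get
\begin{equation}\label{ineq}
\frac ep+d\chi\leq\kappa,
\end{equation}
with equality if and only if $r=n$ and $k_i=k$ for all $i$.

We first note that
\begin{equation}\label{small}
N\leq n-2\quad\Longrightarrow\quad(k,n,m)\in\{(2,3,7),(2,3,8),(2,4,5),(3,3,4)\}.
\end{equation}
Indeed, the hypothesis gives $n\geq3$ and $(n+1)\kappa\leq m\kappa\leq2n-2$. This leaves $(k,n)=(2,3),(2,4),(3,3)$, and then $n<m\kappa\leq2n-2$ determines $m$. The four values of $N$ are $\frac12,1,1,1$.

\smallskip
\noindent\emph{Case 1: $q_0$ lies over $O_u$.} The fibers over $O_t$ and $O_u$ show that $d=jn$ for some $j\geq1$, and that $e\equiv jn\pmod m$. Inequality~\eqref{ineq} becomes
\[
e+(j-1)N\leq n .
\]
If $j=1$, then $e=n$ and equality holds. The orbifold $\Sigma\setminus\{q_0\}$ is then a covering of degree $n$ of $\mathcal O\setminus\{O_u\}$, whose group is $\langle s\rangle*\langle t\rangle$, and $s$ has trivial monodromy. So $F$ is the normal closure of $s$ in this group. It is the free product of the $t^i\langle s\rangle t^{-i}$ for $0\leq i<n$, and the tuple is standard.

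If $j\geq2$, then $e<n$ and~\eqref{small} applies. For $(2,4,5)$ we have $e+j\leq5$ and $e+j\equiv0\pmod5$, so equality holds. For $n=3$ we have $e=2$, and $e\nmid m$ leaves only $(2,3,7)$. The congruence then forces $j=3$, and equality holds again.

In this last case the covering is unique. It is determined by the preimage of an arc from $O_t$ to $O_s$. This is a connected graph on the sphere, with three trivalent vertices, three edges, three half-edges, and a face of degree two. That face is bounded by two parallel edges, since a loop surrounding a half-edge would be a whole component. The third vertex is joined to one of their ends, and the two choices differ by a rotation.

\smallskip
\noindent\emph{Case 2: $q_0$ lies over $O_t$.} Now $d=jm$ and $e\equiv jm\pmod n$. Inequality~\eqref{ineq} becomes
\[
e+(j-1)N+(m-n)\kappa\leq n .
\]
So $2\leq e<n$. Note that $\kappa\geq(n-2)/2$, with equality only for $k=2$.

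Suppose that $m=n+1$. Then $j\geq2$, since $j=1$ would give $e=1$. By~\eqref{small} the triple is $(3,3,4)$ or $(2,4,5)$, where $N=\kappa=1$. Hence $e\leq n-2$, so $e=2$ and $n=4$. This contradicts $e\nmid n$.

Therefore $m-n\geq2$, and the left-hand side is at least $n$. So equality holds, with $j=1$, $e=2$, $k=2$ and $m=n+2$. The monodromy of $u$ is an $m$-cycle, that of $s$ is a transposition, and their product has a cycle of length two. Such a pair is conjugate to $((1\,2\cdots m),(1\,3))$, so the covering is unique.

\smallskip
\noindent\emph{Case 3: $q_0$ lies over $O_s$.} Now $nm$ divides $d$, so $\frac ek+N\leq\kappa$. This gives $\kappa>\frac2k$ and $(m-1)\kappa<n$. Hence $\frac2k<\kappa<1$, which forces $k\geq3$ and then $n=2$. In particular $r=2$.

With the metric pulled back from $\mathcal O$, the sphere $\Sigma$ has three cone points. It is thus the double of a hyperbolic triangle with angles $\pi/k_1$, $\pi/k_2$ and $\pi e/k$. We develop this triangle in $X$ and apply Theorem~\ref{knapp} with $H=\Gamma$. The three vertices are $s$-points, hence lie in one orbit. This excludes cases (1) and (2), and the triples of case (3) containing $\frac12$ or $\frac13$. As two angles are submultiples of $\pi$, only $(\frac1a,\frac1a,\frac4a)$ remains. So $(n,m)=(2,3)$, and $k=k_1=k_2=a$ is odd.

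The $s$-points are then the vertices of a tiling by equilateral triangles with angles $2\pi/k$. Our triangle is made of two halves of a tile, and its two equal sides have the length of an edge. So the tuple is equivalent to a pair of rotations of order $k$ about two neighbors of a vertex, seen from that vertex at an angle $4\pi/k$. The group $\Gamma$ is transitive on such pairs of points, so there is at most one class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rank}]
Only the case $\chi\leq0$ remains. If $n=2$, it suffices to note that $\Gamma$ is not cyclic. Otherwise $k=2$, $n=3$, and $\Gamma$ is $\mathfrak S_4$ or $\mathfrak A_5$, which two involutions cannot generate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_seifert}]
By~\cite{BM}, the link is either a key-chain link, which is a connected sum of Hopf links, or a union of $a$ parallel $(n,m)$-curves on the standard torus ($1\leq n\leq m$) with $\epsilon\leq2$ of the two core circles. Put $b_j=1$ if the $j$-th component is unknotted, and $b_j=n$ otherwise. The bridge number is at most $\sum b_j$. This is clear in the first case, and in the second the link is a closed braid on $an+\epsilon$ strands (see~\cite[Section 4.1]{Hal2}). The reflection rank is at most the bridge number.

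Conversely, killing the meridians of all components but the $j$-th maps the torsion quotient onto $\Z/k_j\Z$ or $W(k_j,n,m)$. By Theorem~\ref{thm_rank}, a generating set of reflections has at least $b_j$ elements which survive in this quotient. A reflection survives for at most one $j$, so the set has at least $\sum b_j$ elements.
\end{proof}

\subsection{Euclidean and spherical cases}

The triples with $\chi\leq0$ which are not in~\eqref{list} are those of the next lemma.

\begin{lemma}\label{lowcases}
For $(2,2,3)$, $(3,2,3)$, $(4,2,3)$, $(6,2,3)$ and $(2,3,4)$, every generating $n$-tuple of reflections is standard.
\end{lemma}

\begin{proof}
For $n=2$, it suffices to show that both reflections have order $k$ and that the pair of poles is unique up to $\Gamma$. For the first three triples, the $s$-points are the vertices of a triangle, a tetrahedron and an octahedron. The group $\Gamma$ is transitive on pairs of distinct non-antipodal vertices. For $k=4$, a reflection of order two maps into the normal Klein subgroup of $\mathfrak S_4$. The quotient by this subgroup is not cyclic, so such a reflection is in no generating pair.

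For $(6,2,3)$ we take $X=\mathbb C$, the set of $s$-points being $\Lambda=\Z[e^{i\pi/3}]$. The group $[\Gamma,\Gamma]$ consists of the translations by $\Lambda$. The commutator of rotations with centers $P_1,P_2\in\Lambda$ and multipliers $\zeta_1,\zeta_2$ is the translation by $\pm(1-\zeta_1)(1-\zeta_2)(P_1-P_2)$. If the rotations generate $\Gamma$, then this translation normally generates $[\Gamma,\Gamma]$, so this number is a unit of $\Lambda$. Hence $\zeta_1,\zeta_2$ have order $6$ and $|P_1-P_2|=1$, as required.

For $(2,3,4)$ we have $W=G_{12}$ and $Z(W)=\{\pm1\}$. The reflections are the twelve lifts of the transpositions of $\mathfrak S_4$, and $y$ and $-y$ have antipodal poles. Three transpositions generating $\mathfrak S_4$ form a path or a star, and one move turns a star into a path. So every generating triple is equivalent to a lift of $((12),(23),(34))$.

It remains to change the sign of each entry of such a lift. Disjoint transpositions are half-turns with perpendicular axes, so $y_jy_iy_j=-y_i$ if $\bar y_i$ and $\bar y_j$ are disjoint. This deals with the first and third entries. Two conjugation moves lead to a lift of $((12),(23),(14))$, in which the sign of the second entry can be changed. As sign changes commute with conjugation moves, this deals with the second entry.
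\end{proof}

\subsection{The exceptional groups}

\begin{lemma}\label{exc2}
The triples of~\eqref{list} with $n=2$ admit a non-standard generating pair of reflections.
\end{lemma}

\begin{proof}
In the dihedral group $W(2,2,m)$, the product of a pair of reflections is preserved by Nielsen moves up to inversion. It can be any of the rotations of order $m$, and there are more than two of them for odd $m\geq5$.

In the other cases we use the distance between the two poles, which is also preserved. For $(k,2,3)$ we have $c=x_1x_2^2x_1x_2^2$, so the product of $x_1$ and $x_2^2x_1x_2^{-2}$ is $cx_2^{-4}$. For odd $k$, these two reflections therefore generate $W$ by Lemma~\ref{gen}. In the tiling by equilateral triangles, their poles are not adjacent if $k\geq5$, whereas those of $x_1$ and $x_2$ are.

For $(3,2,5)$, the poles of $x_1$ and $x_2$ are adjacent vertices of a dodecahedron. Replacing one of them by its antipode changes the distance, but not the subgroup of $\Gamma$ generated. We conclude by Lemma~\ref{gen}.
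\end{proof}

The next proof uses a hypergeometric representation~\cite{BH}, and a determinant in the spirit of the Nielsen invariants of Lustig and Moriah~\cite{LM}.

\begin{lemma}\label{excodd}
The triples $(2,3,7)$ and $(2,n,n+2)$, with $n\geq3$ odd, admit a non-standard generating $n$-tuple of reflections.
\end{lemma}

\begin{proof}
Let the free group $\Phi=\langle s,t,u\mid stu=1\rangle$ act on $d$ points as follows:
\[
\begin{array}{llll}
(2,3,7): & d=9, & s=(1\,5)(2\,4)(6\,7), & t=(1\,2\,3)(4\,5\,6)(7\,8\,9);\\
(2,n,n+2): & d=m, & s=(1\,3), & u=(1\,2\cdots m).
\end{array}
\]
Let $v$ be the third generator, that is, $u$ in the first case and $t$ in the second. Its cycle type is $(7,2)$, respectively $(n,2)$. So the kernel $K$ of $\Phi\to\Gamma$ acts non-trivially. Both actions are primitive: the first is transitive and contains a $7$-cycle, and the second has image $\mathfrak S_m$. Hence $K$ is transitive, and a point stabilizer $H$ surjects onto $\Gamma$.

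The three permutations have $d+2$ cycles in all, so $H$ is the fundamental group of a punctured sphere. It is generated by loops around the punctures, whose product is $1$. The loops with non-trivial image in $\Gamma$ are $n$ conjugates of $s$ and one conjugate of $v^2$. By Lemma~\ref{gen} we obtain reflections $y_1,\dots,y_n$ generating $W$, such that $\bar y_1\cdots\bar y_n$ is conjugate to $v^{-2}$.

For three involutions, Nielsen moves preserve the product up to conjugacy and inversion. In the $(2,3,7)$ triangle group, $u^{\pm2}$ is not conjugate to $\bar x_1\bar x_2\bar x_3=u^{-3}$. This settles the first case.

In the second case, put $\eta=e^{2i\pi/m}$. Let $A$ and $B$ be the companion matrices of
\[
\lambda^n-1\qquad\text{and}\qquad\frac{\lambda^m+1}{(\lambda+\eta)(\lambda+\eta^{-1})}.
\]
Then $\det A=1$, $\det B=-1$, and $B-A$ has rank one. So $BA^{-1}$ is a linear reflection of order two, and
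\[
\rho(s)=BA^{-1},\qquad\rho(t)=A,\qquad\rho(u)=-B^{-1}
\]
defines a representation of $G\supseteq W$ on $\mathbb C^n$, with $\rho(stu)=-1$.

For any reflections $z_1,\dots,z_n$ of $W$, write $\rho(z_i)=1-a_i\otimes f_i$, with $a_i$ a vector and $f_i$ a linear form. We have $1-\rho(z_1\cdots z_n)=\sum_i\rho(z_1\cdots z_{i-1})a_i\otimes f_i$. Moreover $\rho(z_1\cdots z_{i-1})a_i-a_i$ lies in the span of $a_1,\dots,a_{i-1}$. Hence
\[
\det(1-\rho(z_1\cdots z_n))=\det(a_1,\dots,a_n)\det(f_1,\dots,f_n).
\]
The right-hand side is invariant under Nielsen moves, since conjugating $z_i$ by $z_j$ adds multiples of $a_j$ and $f_j$ to $a_i$ and $f_i$.

The matrix $\rho(y_1\cdots y_n)$ is conjugate to $\pm A^{-2}$ and has determinant $-1$. So the invariant of $(y_i)$ is $\det(1+A^{-2})=2$. On the other hand $\rho(x_1\cdots x_n)=B^n$, and
\[
\det(1-B^n)=\prod_{\omega^m=1,\ \omega\neq\eta^{\pm1}}(1+\omega^n)=\frac{2}{4\cos^2(2\pi/m)}.
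\]
This differs from $2$, as $m\geq5$ is odd.
\end{proof}

For the last triple we use a different invariant. By~\eqref{prod}, the element $\bar x_2\bar x_3\bar x_4=su$ of the $(2,4,5)$ triangle group has order $4$. We shall construct a Nielsen class in which a product of three distinct entries always has infinite order in $\Gamma$.

\begin{lemma}\label{whitehead}
Let $F=\langle z_1\rangle*\dots*\langle z_4\rangle=\langle z_1'\rangle*\dots*\langle z_4'\rangle$, where all factors have order two. Let $w$ be a cyclically reduced word in the $z_i$ which is conjugate to $z_2'z_3'z_4'$. Then, for some $i$ modulo $4$, the letters $z_i$ and $z_{i+1}$ are nowhere adjacent in the cyclic word $w$.
\end{lemma}

\begin{proof}
The elements of even length form a free group with basis $a_i=z_iz_4$, $1\leq i\leq3$. The $z_i'z_4'$ form another basis, so $w^2$ lies in a proper free factor. Consider the graph with vertices $a_i^{\pm1}$ and with an edge from $a$ to $b^{-1}$ for each cyclic subword $ab$ of the cyclically reduced form of $w^2$. By Whitehead's lemma (see~\cite{Stallings}), this graph is disconnected or has a cut vertex.

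That form is obtained from $w^2$ by replacing $z_i$ with $a_i$ in odd positions and with $a_i^{-1}$ in even positions, and deleting $z_4$. As $w$ has odd length, each of its cyclic subwords occurs in $w^2$ with both parities. If all four adjacencies occurred, then the graph would contain the paths $a_1,a_2,a_3$ and $a_1^{-1},a_2^{-1},a_3^{-1}$. Each end of either path would also be joined to a vertex of the other. Such a graph is connected and has no cut vertex, a contradiction.
\end{proof}

\begin{lemma}\label{exc245}
The group $W(2,4,5)$ has a non-standard generating quadruple of reflections.
\end{lemma}

\begin{proof}
The $t$-points, $s$-points and $u$-points are the vertices, edge midpoints and centers of a tiling by regular right-angled pentagons. Let $\Pi$ be a tile with consecutive vertices $C,A,A_1,B_1,B$, where $C$ is fixed by $t$, and let $\Pi'=t^2\Pi$. Let $o$ be the center of the tile adjacent to $\Pi$ along $A_1B_1$, and let $o'=t^2o$. The line $oo'$ is an axis of symmetry of $\Pi$ and $\Pi'$.

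Let $P_1$ and $P_4$ be the midpoints of $AA_1$ and $BB_1$. Let $P_2$ and $P_3$ be the midpoints of the sides of $\Pi'$ at $C$, with $P_2$ on the same side of the axis as $A$. Let $y_i\in\Gamma$ be the half-turn about $P_i$.

Both $y_1o$ and $y_2o'$ are equal to the center $o_1$ of the tile which meets $\Pi$ only at $A$. The segments $oP_1$ and $o'P_2$ enter $\Pi$ and $\Pi'$ through the interiors of the sides opposite to $C$. So the angles $a,a'$ of the triangle $oo_1o'$ at $o,o'$ are less than $\pi/5$. Applying $y_1$ and $y_2$, we see that $o_1A$ divides the third angle into $\pi/5-a$ and $\pi/5-a'$. The union of this triangle and its mirror image in $oo'$ is therefore a convex quadrilateral $Q$ whose angles are less than $2\pi/5$ and have sum $4\pi/5$. Its vertices are $u$-points, and its consecutive sides have midpoints $P_1,\dots,P_4$.

It follows that $y_4y_3y_2y_1$ is a rotation through $\pm4\pi/5$ about $o$, so it generates the stabilizer of $o$. Since $t^2y_2y_1$ fixes $o$, we get $t^2\in\langle y_1,\dots,y_4\rangle$. The half-turns $y_2,y_3$ and their conjugates by $t^2$ are the four $\bar x_i$. Hence the $y_i$ generate $\Gamma$, and the corresponding reflections generate $W$.

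Assume that this quadruple is standard. By Lemmas~\ref{FRlemma} and~\ref{whitehead}, there is a cyclically reduced word of length at least three in the $y_i$ which has finite order in $\Gamma$ and omits one of the four adjacencies. A suitable power gives a relation $y_{i_1}\cdots y_{i_l}=1$, with $l\geq5$, which omits the same adjacency.

Put $Q_j=y_{i_1}\cdots y_{i_j}Q$ for $0\leq j\leq l$. Glue disjoint copies of these quadrilaterals, $Q_{j-1}$ to $Q_j$ along their side number $i_j$. We get a polygonal disc $D$ with a local isometry to $X$. The corners at a vertex of $D$ run through the four corners of $Q$ in cyclic order. Each of them, except the first and the last, lies between two glued sides, so it corresponds to an adjacency in the word. Hence a vertex of $D$ has at most five corners, and its angle is less than $6\pi/5$.

In particular $Q_0$ and $Q_l$ are disjoint in $D$, although they coincide in $X$. Join two corresponding vertices by a shortest path in $D$. This path bends only at vertices of $D$, with inner angles in $[\pi,6\pi/5)$. Its image is a closed polygonal path $v_0,\dots,v_h=v_0$ through $u$-points, whose angles at $v_1,\dots,v_{h-1}$ exceed $4\pi/5$.

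Distinct $u$-points are at distance at least $2R$, where $R$ is the inradius of a tile and $\cosh R=\cos(\pi/4)/\sin(\pi/5)$. We have
\[
\cosh R\,\sin(2\pi/5)=\sqrt2\cos(\pi/5)>1,
\]
so the angle of parallelism at distance $R$ is less than $2\pi/5$. The half-planes $H_j$ of points closer to $v_{j+1}$ than to $v_j$ therefore satisfy $H_0\supseteq H_1\supseteq\dots\supseteq H_{h-1}$. But $v_h\in H_{h-1}$ and $v_0\notin H_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
Outside~\eqref{list}, all generating $n$-tuples of reflections are standard by Proposition~\ref{enum} and Lemma~\ref{lowcases}. For the triples in~\eqref{list}, non-standard ones exist by Lemmas~\ref{exc2}, \ref{excodd} and~\ref{exc245}. The last assertion follows from Proposition~\ref{enum}.
\end{proof}

\begin{rmq}
Gobet asked in~\cite[Remark 4.8]{Gobet} for an interpretation of $n$ and $m$ in terms of reflections. By Theorem~\ref{thm_rank}, $n$ is the reflection rank. By Theorem~\ref{thm_epi}, $m$ is the least integer $m'>n$ prime to $n$ such that $W$ is generated by $n$ reflections satisfying the defining relations of $G(n,m')$.
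\end{rmq}

For $W(2,4,5)$, Case 1 of the proof of Proposition~\ref{enum} shows that every non-standard class comes from a covering of degree $8$ or $12$. So there are finitely many classes, but we have not decided which of these coverings give equivalent tuples.

\begin{question}
How many Nielsen classes of generating quadruples of reflections does $W(2,4,5)$ have?
\end{question}

\end{document}
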